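# A Generalized Four Moment Theorem for the whole spectrum of Fisher matrices with arbitrary populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing invariance principles for the eigenvalues of a high-dimensional Fisher matrix $S_1S_2^{-1}$ need separated spikes or a regular spectral edge. We prove one that needs no assumption on the population covariance matrices. For entries with $4+\varepsilon$ moments, the distribution function of the $k$th eigenvalue depends on the entries only through their fourth moments, up to a polynomially small error that is uniform over all populations. Agreement of the fourth moments is also necessary. Joint laws of eigenvalues anywhere in the spectrum are determined by the first four moments. For extreme eigenvalues we identify the effect of the fourth moment: an excess kurtosis acts as an explicit random rescaling of the coordinates of a Gaussian sample. This effect disappears when the leading population directions are delocalized. All results also hold for sample covariance matrices.

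## 1. Introduction

Let $S_1,S_2$ be the sample covariance matrices of two independent samples of sizes $n_1,n_2$, drawn from $p$-dimensional populations with covariance matrices $\Sigma_1,\Sigma_2$. The eigenvalues $l_1\ge\dots\ge l_p$ of $\mathbf F=S_1S_2^{-1}$ are the basic statistics for comparing the populations. We ask which features of the data distribution affect their law when $\Sigma_1$ and $\Sigma_2$ are arbitrary.

Two lines of work bear on this question. The first is universality. The Four Moment Theorem of Tao and Vu (2011a, 2012) compares individual eigenvalues of Wigner matrices, and of sample covariance matrices with identity population. The fourth moment affects the location of an eigenvalue (Tao and Vu, 2011b). For general populations, Tracy–Widom universality is known at regular edges (Bao, Pan and Zhou, 2015; Lee and Schnelli, 2016; Knowles and Yin, 2017; Ding and Yang, 2018; Chen and Lyu, 2026). The anisotropic local laws of Knowles and Yin (2017), Fan et al. (2026) and Ma and Misiakiewicz (2026) likewise assume bounded populations and regular spectral domains. Han, Pan and Zhang (2016) treated Fisher matrices under the null hypothesis.

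The second line is the spiked model. Wang and Yao (2017) proved a central limit theorem for the outliers of $\mathbf F$. Building on Jiang and Bai (2021), Jiang, Hou and Bai (2019) obtained a *Generalized Four Moment Theorem* (G4MT), which is the starting point of this paper. It says that finitely many supercritical spikes with delocalized directions fluctuate as they do for Gaussian data. Jiang et al. (2022) added kurtosis terms for localized directions, and Xie, Zeng and Zhu (2021) allowed a growing number of divergent spikes. The critical window was analysed for Gaussian covariance matrices by Baik, Ben Arous and Péché (2005) and Bloemendal and Virág (2013).

Each of these results fixes a regime, and with it a scale of fluctuation. We compare distribution functions directly, so that no regime has to be identified. There are three contributions.

1. The law of each eigenvalue depends on the entries only through their fourth moments, uniformly over all populations (Theorem 3.1).
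2. For extreme eigenvalues, the dependence on the fourth moments is given by an explicit random perturbation of the population (Theorem 3.2). This includes the regimes where Gaussian universality fails.
3. If the leading population directions are delocalized, the leading eigenvalues follow the Gaussian law, whatever the population spectrum (Theorem 3.3).

The proofs express $\{l_k\le t\}$ through the number of positive eigenvalues of a random matrix. This number is locally constant on invertible matrices, so multiplying its indicator by a cutoff on the inverse gives a smooth function. Several of the tools are borrowed. Lindeberg replacement with a cutoff on small gaps is due to Tao and Vu, and interpolation by mixtures follows Knowles and Yin (2017). Our resolvent estimate combines the method of characteristics (Huang and Landon, 2019; von Soosten and Warzel, 2019) with rank-one updates in the style of Batson, Spielman and Srivastava (2012). The anti-concentration step is the usual density bound of Malliavin calculus (Nualart, 2006).

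Section 2 describes the problem and states the preliminary estimates. Section 3 contains the main results, Section 4 gives examples, and Section 5 concludes. The remaining proofs are in the Supplement.

## 2. Problem Description and Preliminaries

Let $X$ and $Y$ be real matrices of sizes $p\times n_1$ and $p\times n_2$, and put
$$S_1=\Sigma_1^{1/2}XX^\top\Sigma_1^{1/2},\qquad S_2=\Sigma_2^{1/2}YY^\top\Sigma_2^{1/2},\qquad T=\Sigma_2^{-1/2}\Sigma_1^{1/2}.$$
We allow $T$ to be any invertible matrix. A *noise law* is the law of a real variable $\xi$ with $\mathrm E\xi=0$, $\mathrm E\xi^2=1$ and $\mathrm E|\xi|^{4+\varepsilon}<\infty$ for some $\varepsilon\in(0,1]$. Fix $\tau\in(0,1/2)$ and write $n_*=\min(n_1,n_2)$.

**Assumption [A].** The entries of $\sqrt{n_1}X$ and $\sqrt{n_2}Y$ are independent, with fixed noise laws $\xi_1$ and $\xi_2$ respectively.

**Assumption [B].** $p\le n_1/\tau$ and $p\le(1-\tau)n_2$.

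The next assumption is used only in Theorem 3.3.

**Assumption [C].** $n_1,n_2\le n_*/\tau$, and $T$ has a singular value decomposition $\sum_j\sigma_j^{1/2}v_ju_j^\top$, with $\sigma_1\ge\sigma_2\ge\cdots$, such that $\|u_j\|_\infty,\|v_j\|_\infty\le n_*^{-\tau}$ for $j\le n_*^\tau$.

Let $\nu_+$ and $\nu_-$ count the positive and negative eigenvalues of a symmetric matrix. Define
$$l_k=l_k(T;\xi_1,\xi_2)=\inf\{t>0:\nu_+(TXX^\top T^\top-tYY^\top)<k\}.$$
This is the $k$th largest eigenvalue of $\mathbf F$ whenever $S_2$ is invertible. By Sylvester's law of inertia, for $t>0$,
$$\{l_k\le t\}=\{\nu_+(XX^\top-tT^{-1}YY^\top T^{-\top})<k\}=\{\nu_-(YY^\top-t^{-1}TXX^\top T^\top)<k\}.\tag{2.1}$$

### 2.1 The one-sample problem

After conditioning on one sample, (2.1) concerns
$$H=XX^\top-A,\qquad A\ge0\text{ deterministic},\qquad X=(x_1,\dots,x_n)\in\mathbb R^{p\times n},\qquad p\le n/\tau .$$
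We call $X$ *light-tailed* if the entries of $\sqrt nX$ are independent, centered, of variance one and uniformly sub-Gaussian. A *reference law* is a noise law of the form $\sqrt{1-s}\,\beta+\sqrt s\,g$, where $0<s\le1$, $\beta$ is bounded, and $g$ is an independent standard Gaussian variable.

Constants $C,c>0$ never depend on the dimensions, on $A$ or on $T$. An event holds *w.o.p.* if its probability is at least $1-C_Ln^{-L}$ for every $L$. We write $U\prec V$ if $|U|\le n^{\epsilon}V$ w.o.p. for every $\epsilon>0$.

Call $A$ *admissible* if at most $(1-\tau)n$ of its eigenvalues are below $\tau_0$, a small constant fixed after Lemma 2.2. Every $A\ge0$ is admissible when $p\le(1-\tau)n$.

Fix a small $\delta>0$. For $\omega$ in the upper half-plane put
$$M=-(A+\omega)^{-1},\quad m=\tfrac1n\operatorname{tr}M,\quad\rho=\operatorname{Im}\omega,\quad\eta=\frac{n^{\delta-1}}\rho,\quad z_k=\omega+\frac{k}{n(1+m)},\quad\eta_k=\operatorname{Im}z_k .$$
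Call $(A,\omega)$ *tuned* if $c\le|1+m|\le C$ and $|z_n-i\eta|\le\eta/2$. In that case $\eta_k$ decreases linearly from $\rho$ to $\eta_n\asymp\eta$. Since $\operatorname{Im}m=\rho\,n^{-1}\operatorname{tr}M^*M$ and $\rho-\eta_n=\operatorname{Im}m/|1+m|^2$, we also have
$$\tfrac1n\operatorname{tr}M^*M\le|1+m|^2,\quad\operatorname{Im}m\le C\rho,\quad|\omega|\le C,\quad\eta\le2\rho,\quad cn^{\delta-1}\le\eta\le Cn^{(\delta-1)/2}.\tag{2.2}$$

For $\kappa\ge0$ let $D(\kappa,n)=\exp(\frac12\operatorname{diag}(\zeta_1,\dots,\zeta_p))$, where the $\zeta_i$ are independent $N(0,\kappa/n)$ variables, independent of the data.

**Lemma 2.1.** *For admissible $A$ there is an $\omega$ such that $(A,\omega)$ is tuned and $z_n=i\eta$. If $D=D(\kappa,n)$ with $\kappa\le C$, then $(D^{-1}AD^{-1},\omega)$ is tuned w.o.p.*

For admissible $A$ we always use this $\omega$.

**Lemma 2.2.** *Let $X$ be light-tailed with identically distributed entries, and let $V$ be a fixed subspace with $\dim V\le(1-\tau)n$. Then $\|X\|\le C$ w.o.p. Moreover, w.o.p. $\|X^\top u\|^2\ge c_1\|u\|^2$ for all $u\in V$, in each of three cases: the law is a reference law; $p\le(1-\tau)n$; or $\dim V\le n^{1-\tau}$. In the first two cases, $XX^\top+A\ge c$ w.o.p. for admissible $A$.*

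Here $c_1$ depends only on $\tau$ and the law. Finitely many laws occur in each proof, and we take $\tau_0<c_1/2$ for all of them.

Put
$$H_k=\sum_{\mu\le k}x_\mu x_\mu^\top-A,\qquad G_k=(H_k-z_k)^{-1},\qquad\gamma_k=\frac1{n\eta_k}.$$
Then $G_0=M$ and $\gamma_k/\rho\le2n^{-\delta}$. For deterministic real vectors $u,v$, set $\mathsf M(u,v)=u^\top Mv$ and $\langle u\rangle^2=\operatorname{Im}u^\top Mu$. For columns of $X$, set $\mathsf M(x_\mu,x_\mu)=m/(1+m)$ and $\langle x_\mu\rangle^2=\rho$. For every other pair involving a column, set $\mathsf M=0$.

**Proposition 2.1.** *Let $(A,\omega)$ be tuned, let $X$ be light-tailed, and let $0\le j\le k\le n$.*

*(i) $|n^{-1}\operatorname{tr}G_k-m|\prec\gamma_k$.*

*(ii) If the real vectors $u,v$ are functions of $x_1,\dots,x_j$, then*
$$|u^\top(G_k-G_j)v|\prec(\gamma_k/\rho)^{1/2}(\operatorname{Im}u^\top G_ju)^{1/2}(\operatorname{Im}v^\top G_jv)^{1/2}.$$

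*(iii) If each of $y,y'$ is a deterministic real vector or one of $x_1,\dots,x_k$, then*
$$|y^\top G_ky'-\mathsf M(y,y')|\prec(\gamma_k/\rho)^{1/2}\langle y\rangle\langle y'\rangle .$$

**Lemma 2.3.** *In the same setting let $a_j$ be the eigenvalues of $A$ and $\phi_j=\arg(\omega+a_j)\in(0,\pi)$. Then w.o.p.*
$$\nu_+(H)\ge c\Big(n\rho^3+\sum_j\phi_j^3\Big)-Cn^\delta .$$
*If $p\le(1-\tau)n$, the same bound holds for $\nu_-(H)$, with $\pi-\phi_j$ in place of $\phi_j$.*

**Lemma 2.4.** *If $A$ is admissible and the entries follow a reference law, then $H$ has no eigenvalue in $[-n^{-3\delta}\eta,n^{-3\delta}\eta]$ with probability at least $1-Cn^{-\delta}$.*

## 3. Main Results

### 3.1 Replacement of the noise laws

Every noise law satisfies $\mathrm E\xi^4\ge1+(\mathrm E\xi^3)^2$. Equality forces $\xi^2-(\mathrm E\xi^3)\xi-1=0$, and then the third moment determines the law.

Conversely, any pair $(m_3,m_4)$ with $m_4\ge1+m_3^2$ occurs as the third and fourth moments of a bounded noise law. Indeed, put $q=1/(m_4-m_3^2)$. Take the value $0$ with probability $1-q$, and otherwise $q^{-1/2}$ times a standardized two-point variable with third moment $m_3q^{1/2}$. If $m_4>1+m_3^2$, the pair also occurs for a reference law. To see this, take $s$ small and give $\beta$ the suitably perturbed moments.

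Let $A_1,\dots,A_r$ be admissible, with parameters $\rho_\alpha$ and $M_\alpha$, and put
$$\rho=\max_\alpha\rho_\alpha,\qquad\Gamma=\max_{\alpha,i}\rho_\alpha\operatorname{Im}(M_\alpha)_{ii}.$$
Fix a reference law $\xi^\circ$. Consider the law of the vector $\big(\nu_\pm(DXX^\top D-A_\alpha)\big)_{\alpha\le r}$ when the noise law is $\xi$. Let $\mathrm d(\xi,D)$ be its total variation distance from the corresponding law with noise $\xi^\circ$ and $D=I$.

**Proposition 3.1.** *There is an absolute constant $C_0$ such that the following hold for all small $\delta$.*

*(a) If $\xi$ and $\xi^\circ$ have the same first four moments, then $\mathrm d(\xi,I)\le Cn^{-c}$.*

*(b) If $r=1$, $\xi$ is sub-Gaussian and $\mathrm E\xi^4=\mathrm E(\xi^\circ)^4$, then $\mathrm d(\xi,I)\le Cn^{-c}$.*

*(c) If $\xi$ is sub-Gaussian and $\kappa=\mathrm E(\xi^\circ)^4-\mathrm E\xi^4\ge0$, then $\mathrm d(\xi,D(\kappa,n))\le C(n^{-\delta}+n^{C_0\delta}\rho^{1/2})$.*

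*(d) If $\xi$ is sub-Gaussian, then $\mathrm d(\xi,I)\le C(n^{-\delta}+n^{C_0\delta}(\rho+\Gamma)^{1/2})$.*

### 3.2 The Generalized Four Moment Theorem and its applications

For $\mathbf k=(k_1,\dots,k_r)$ and two random spectra $l,l'$, write
$$\mathcal D_{\mathbf k}(l,l')=\sup_{t_1,\dots,t_r}\big|\mathrm P(l_{k_\alpha}\le t_\alpha,\ \alpha\le r)-\mathrm P(l'_{k_\alpha}\le t_\alpha,\ \alpha\le r)\big| .$$
In the three theorems, $C$ and $c$ depend only on $\tau$, $r$ and the noise laws.

**Theorem 3.1 (Generalized Four Moment Theorem).** *Assume [A] and [B]. Let $l=l(T;\xi_1,\xi_2)$ and $l'=l(T;\xi_1',\xi_2')$, and consider indices not exceeding $\min(p,(1-\tau)n_1)$.*

*(i) If $\mathrm E\xi_a^4=\mathrm E\xi_a'^4$ for $a=1,2$, then*
$$\sup_{T,k,t}\big|\mathrm P(l_k\le t)-\mathrm P(l'_k\le t)\big|\le Cn_*^{-c}.$$

*(ii) If the third moments also agree, then $\sup_{T,\mathbf k}\mathcal D_{\mathbf k}(l,l')\le Cn_*^{-c}$.*

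*(iii) If the supremum in (i) tends to zero along all sequences of dimensions satisfying [B] with $n_*\to\infty$, then the fourth moments agree.*

When $p\le(1-\tau)n_1$, all $p$ eigenvalues are covered.

*Proof.* By right-continuity we may take all $t_\alpha>0$. Using (2.1), first condition on $Y$ and change the law of $X$. Then condition on $X$ and change the law of $Y$. By [B], all matrices $A_\alpha$ in the second step are admissible.

For (ii), the two laws in a given step either coincide or share four moments with a reference law $\xi^\circ$. Proposition 3.1(a) settles the case where all $A_\alpha$ are admissible.

Suppose that in the first step some $A=A_\alpha$ is not admissible, and write $k=k_\alpha$. Then $A$ has a $k$-dimensional invariant subspace $V$ on which $A<\tau_0$. Let $A'$ equal $\tau_0$ on $V$ and $\max(\|A\|,\tau_0)$ on $V^\perp$. This matrix is admissible and $A'\ge A$. Under $\xi^\circ$, Lemma 2.2 gives $\nu_+(XX^\top-A')\ge k$ w.o.p. Proposition 3.1(a) transfers this to both laws, with error $Cn_1^{-c}$. Hence both probabilities being compared are at most $Cn_1^{-c}$.

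For (i), part (ii) and Section 3.1 let us assume that all laws are bounded. If a common fourth moment equals $1$, the two laws are Rademacher. Otherwise choose a reference law with that fourth moment, and repeat the argument with Proposition 3.1(b).

For (iii), take $p=1$ and $T=1$. Then $\log l_1$ is asymptotically normal with variance $(\mathrm E\xi_1^4-1)/n_1+(\mathrm E\xi_2^4-1)/n_2$. The choices $n_2=n_1$ and $n_2=2n_1$ determine both fourth moments. ∎

Call an index $k$ *extreme* if $k\le n_*^{1-\tau}$, or if $p\le(1-\tau)n_1$ and $p-k\le n_*^{1-\tau}$.

**Theorem 3.2 (Effect of the kurtosis).** *Assume [A] and [B]. Suppose that $\kappa_a=\mathrm E\xi_a^4-\mathrm E\xi_a'^4\ge0$, and let $D_a=D(\kappa_a,n_a)$, $a=1,2$, be independent. For every $T$ and all extreme indices,*
$$\mathcal D_{\mathbf k}\big(l(T;\xi_1,\xi_2),\ l(D_2^{-1}TD_1;\xi_1',\xi_2')\big)\le Cn_*^{-c}.$$

Taking $\kappa_a=0$ shows that joint laws of extreme eigenvalues do not depend on third moments. If $\mathrm E\xi_a^4\ge3$, one may take $\xi_a'$ Gaussian, and the approximating model is then a Gaussian Fisher matrix with an explicit random population. A Rademacher $\xi_a'$ is allowed for every noise law.

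*Proof.* By Theorem 3.1(ii), applied conditionally on $D_1,D_2$ where necessary, we may assume that the laws are bounded. The second model corresponds to replacing $X,Y$ by $D_1X,D_2Y$. We again change one sample at a time, and write $n$ and $D$ for its size and its rescaling. If its original fourth moment is $1$, nothing changes. Otherwise let $\xi^\circ$ be a reference law with that fourth moment.

Suppose that some $A_\alpha$ is not admissible. Then we are in the first step and $k_\alpha\le n^{1-\tau}$. W.o.p., $D^{-1}A_\alpha D^{-1}<2\tau_0$ on a subspace of dimension $k_\alpha$ that is independent of $X$. By the third case of Lemma 2.2, the $\alpha$th event in (2.1) fails w.o.p. in both models.

Suppose next that $A_\alpha$ is admissible and $\rho_\alpha>n^{-\tau/4}$. Lemmas 2.1 and 2.3 give $\nu_+\ge cn^{1-3\tau/4}$ w.o.p. in both models, and likewise for $\nu_-$ when $p\le(1-\tau)n$. Since $k_\alpha$ is extreme, the $\alpha$th event either holds w.o.p. in both models or fails w.o.p. in both.

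We may therefore assume $\rho\le n^{-\tau/4}$. Proposition 3.1(c), with $\delta$ small, compares each model with $\xi^\circ$. ∎

**Theorem 3.3 (Gaussian universality).** *Assume [A], [B] and [C], and let $g$ be standard Gaussian. For all indices $k_\alpha\le n_*^{\tau/104}$,*
$$\mathcal D_{\mathbf k}\big(l(T;\xi_1,\xi_2),\ l(T;g,g)\big)\le Cn_*^{-c}.$$

Assumption [C] places no condition on the singular values of $T$. For the proof, call an orthonormal basis $(f_j)$ *$\beta$-flat* if $\|f_j\|_\infty\le n^{-\beta}$ for $j\le n^\beta$. In case $(+)$, order the eigenvalues of $A$ increasingly. In case $(-)$, assume $p\le(1-\tau)n$ and order them decreasingly.

Let $\beta\le1/2$, $\delta\le\beta/2$ and $k\le n^{\beta/2}$. Lemma 2.3 gives an alternative that depends only on $A$. Either $\nu_\pm(H)\ge k$ w.o.p., or $n\rho^3\le Cn^{\beta/2}$ and, by monotonicity of the angles, $\sin\phi_j\le C(n^{\beta/2}/j)^{1/3}$. In the latter case
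$$\rho\le Cn^{-1/4},\qquad\max_i\sum_j\sin\phi_j\,f_j(i)^2\le Cn^{-\beta/6}\quad\text{for every $\beta$-flat basis}.\tag{3.1}$$

**Lemma 3.1.** *Let $L=\sum_js_j^{1/2}f_jf_j'^\top$ be a singular value decomposition of an invertible matrix, where $(f_j)$ is $\beta$-flat and $\beta\le1/2$. In case $(+)$, let $X$ be Gaussian and $s_j$ decreasing. In case $(-)$, let $X$ be light-tailed with identically distributed entries and $s_j$ increasing. Then w.o.p. every eigenbasis of $LXX^\top L^\top$, ordered in the same direction as $s_j$, is $\beta/13$-flat.*

*Proof of Theorem 3.3.* As before, assume that the laws are bounded. In the first step, apply Lemma 3.1$(-)$ to $Y$, with $L=T^{-1}$ and $\beta=\tau/2$. In the second step $X$ is already Gaussian, and we apply Lemma 3.1$(+)$ with $L=T$. Since $n_1\asymp n_2$, in both steps the matrices $A_\alpha$ w.o.p. have a $\tau/52$-flat eigenbasis $(f_j)$, in the order required for (3.1).

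Inadmissible matrices are handled as in Theorem 3.2. For admissible ones, either some event in (2.1) fails w.o.p. under both laws, or (3.1) holds for every $\alpha$. Since $\rho\operatorname{Im}M_{ii}=\sum_j\sin^2\phi_j\,f_j(i)^2$, the second possibility gives $\rho+\Gamma\le Cn^{-\tau/312}$. Apply Proposition 3.1(d) with $\xi^\circ=g$ and $\delta$ small. ∎

**Remark 3.1.** The three theorems hold for the sample covariance matrix $TXX^\top T^\top$. Replace $YY^\top$ by $I$, omit the second step, and drop the conditions on $n_2$ and $v_j$.

## 4. Examples

The bounds are uniform in the thresholds. Hence a limit theorem, with any centering and scaling, passes from one of the compared models to the other. In particular, Theorem 3.2 approximates the power of Roy's largest root test uniformly over all alternatives and critical values.

**Case I: an isolated spike.** Let $\sigma_1$ be well separated, with singular vectors $u_1,v_1$. To first order, replacing $T$ by $D_2^{-1}TD_1$ changes $\log\sigma_1$ by a Gaussian variable of variance
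$$\frac{\kappa_1}{n_1}\sum_iu_1(i)^4+\frac{\kappa_2}{n_2}\sum_iv_1(i)^4 .$$
This is the form of the kurtosis terms in Jiang et al. (2022). It also explains the role of delocalization in Theorem 3.3.

**Case II: no separation and no regularity.** The theorems apply equally to polynomially or exponentially decaying spectra, to a growing number of spikes inside the critical window, and to clusters of spikes that merge with each other or with the bulk. Theorem 3.1 also covers interior edges and cusps.

## 5. Conclusion

For an arbitrary pair of populations, the fourth moments are the only features of the entries that affect the asymptotic law of an individual eigenvalue of a Fisher matrix. For extreme eigenvalues, their effect is a random rescaling of the coordinates.

The results have the following limits. We treat real data and assume $4+\varepsilon$ moments, whereas Jiang, Hou and Bai (2019) need only tails of order $o(t^{-4})$ in their finite-rank setting. Assumption [C] requires a polynomial rate of delocalization. Indices above $(1-\tau)n_1$, where a hard edge can occur, are excluded. Finally, for joint laws of several non-extreme eigenvalues we have not removed the matching of third moments.

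## Supplement

We use the identity $G^*G=\operatorname{Im}G/\operatorname{Im}z$ for the resolvent $G$ of a real symmetric matrix at $z$. We also use the Hanson–Wright inequality (Rudelson and Vershynin, 2013): for a light-tailed column $x$ and a deterministic matrix $B$,
$$\|x^\top Bx-n^{-1}\operatorname{tr}B\|_{L^q}\le C_qn^{-1}\|B\|_{\rm HS}.$$

### S.1 Proofs of Lemmas 2.1 and 2.2

*Lemma 2.1.* For each $\eta'>0$, the equation $\omega+(1+m)^{-1}=i\eta'$ has a unique solution in the upper half-plane, and this solution is continuous in $\eta'$. It is the Marchenko–Pastur equation for $XX^\top-A$; see Silverstein and Bai (1995). The solution satisfies the first inequality of (2.2). Hence $|m|\le(p/n)^{1/2}|1+m|$, which gives $|1+m|\ge c$.

If $|1+m|\ge2/\tau_0$, then $|\operatorname{Re}\omega|\le\tau_0/2$. The eigenvalues $a_j\ge\tau_0$ then contribute at most $2/(\tau\tau_0)$ to $|m|$. By Cauchy–Schwarz, the others contribute at most $(1-\tau)^{1/2}|1+m|$. Thus $|1+m|\le C$ in all cases. Since $\eta'\le\rho\le\eta'+C$, some $\eta'$ satisfies $\eta'\rho=n^{\delta-1}$.

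Let $M_D,m_D$ correspond to $(D^{-1}AD^{-1},\omega)$, and put $\Lambda=D^2-I$. Then $M_D=D(M^{-1}-\omega\Lambda)^{-1}D$, with $\|\Lambda\|\prec n^{-1/2}$ and $\|M\|\le1/\rho\le Cn^{(1-\delta)/2}$. Expanding to second order,
$$n(m_D-m)=\sum_i\Lambda_{ii}(M+\omega M^2)_{ii}+O\big(\|\Lambda\|^2\|M\|_{\rm HS}^2/\rho\big).$$
Here $\Lambda_{ii}=\zeta_i+O(\zeta_i^2)$, $\|M\|_{\rm HS}^2\le Cn$ and $\|M^2\|_{\rm HS}\le C\sqrt n/\rho$. So both terms are $\prec1/\rho$, and $|m_D-m|\prec n^{-\delta}\eta$. The pair is therefore tuned w.o.p. ∎

*Lemma 2.2.* The norm bound and the case $\dim V\le n^{1-\tau}$ follow from the exponential form of the Hanson–Wright inequality and a net argument. For $p\le(1-\tau)n$, Rudelson and Vershynin (2009) show that the least singular value of $X$ exceeds a constant with probability $1-e^{-cn}$.

For a reference law and a unit vector $u$, the Gaussian component gives $\mathrm P(\|X^\top u\|\le t)\le(Ct)^n$. A $t$-net of the unit sphere of $V$ has at most $(3/t)^{(1-\tau)n}$ points. A small constant $t$ therefore gives the claim.

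For the last assertion, let $V$ be spanned by the eigenvectors of $A$ with eigenvalue below $\tau_0$. Split a unit vector as $u'+u''$, with $u'\in V$ and $u''\perp V$. Then $u^\top Au\ge\tau_0\|u''\|^2$ and $\|X^\top u\|\ge c\|u'\|-C\|u''\|$. One of these two bounds exceeds a positive constant. ∎

### S.2 Proof of Proposition 2.1

Put $g_k=n^{-1}\operatorname{tr}G_k$, $\psi_k=(\rho\gamma_k)^{1/2}$ and $\Delta=z_k-z_{k-1}$. Since $|\Delta|\le C\gamma_k\eta_k=o(\eta_k)$, we have $|\lambda-z_k|\asymp|\lambda-z_{k-1}|$ for real $\lambda$. Comparison with integrals gives
$$\sum_{j\le k}\gamma_j^2\le C\gamma_k/\rho,\qquad\sum_{j\le n}\gamma_j\le C\rho^{-1}\log n.\tag{S.1}$$

**One step.** Let $\tilde G=(H_{k-1}-z_k)^{-1}$, $\tilde g=n^{-1}\operatorname{tr}\tilde G$, $Q=x_k^\top\tilde Gx_k$ and $e=Q-\tilde g$. The resolvent and Sherman–Morrison identities give
$$G_k-G_{k-1}=\Delta\tilde GG_{k-1}-\frac{\tilde Gx_kx_k^\top\tilde G}{1+Q}.\tag{S.2}$$
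Let $E\ge0$ be a real matrix depending only on earlier columns. Put $R=x_k^\top\tilde GE\tilde Gx_k$, and let $\bar R=n^{-1}\operatorname{tr}E\tilde G^2$ be its conditional mean. Expanding $(1+Q)^{-1}$ around $(1+\tilde g)^{-1}$ yields
$$\operatorname{tr}E(G_k-G_{k-1})=b_k(\tilde g-m)+\mathcal M_k+\mathcal R_k,\tag{S.3}$$
where
$$b_k=\frac{\bar R}{(1+m)(1+\tilde g)},\qquad\mathcal M_k=\frac{\bar R-R}{1+\tilde g}+\frac{\bar Re}{(1+\tilde g)^2},$$
$$\mathcal R_k=\frac{(R-\bar R)e}{(1+\tilde g)^2}-\frac{Re^2}{(1+\tilde g)^2(1+Q)}-\Delta^2\operatorname{tr}E\tilde G^2G_{k-1}.$$
The $\mathcal M_k$ are martingale differences.

Fix $0<\epsilon<\delta/2$, and stop at the first $k$ with $|g_k-m|>n^\epsilon\gamma_k$. Up to and including that step, $|\tilde g-g_{k-1}|\le C\gamma_k$, $\operatorname{Im}\tilde g\le C\rho$ and $|1+\tilde g|\ge c$. Write $I_{k-1}=\operatorname{Im}\operatorname{tr}EG_{k-1}$. In every conditional $L^q$ norm,
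$$|e|\le C\psi_k,\qquad|R|+|\bar R|\le C\gamma_kI_{k-1}.\tag{S.4}$$
The last term of $\mathcal R_k$ is at most $C\gamma_k^2I_{k-1}$. Since $\psi_k\le Cn^{-\delta/2}$, we also have $|1+Q|\ge c$ w.o.p.

**Part (i).** Take $E=I/n$. Then $I_{k-1}\le C\rho$, and in $L^q$,
$$|R-\bar R|\le Cn^{-2}\|\tilde G\|\,\|\tilde G\|_{\rm HS}\le C\gamma_k\psi_k .$$
Hence $\mathcal M_k$ is $O(\gamma_k\psi_k)$ in $L^q$, and $|\mathcal R_k|+|b_k(\tilde g-g_{k-1})|\prec\rho\gamma_k^2$. By Burkholder's inequality and (S.1), w.o.p. for every $l$ up to the stopping time,
$$|g_l-m|\le n^{\epsilon/2}\gamma_l+\sum_{k\le l}|b_k|\,|g_{k-1}-m| .$$
Since $|\bar R|\le\gamma_k\operatorname{Im}\tilde g$,
$$|b_k|\le\frac{\gamma_k\operatorname{Im}m}{|1+m|^2}+Cn^\epsilon\gamma_k^2=\frac{\eta_{k-1}}{\eta_k}-1+Cn^\epsilon\gamma_k^2=:\bar b_k .$$
By (S.1), $\prod_{k<j\le l}(1+\bar b_j)\le C\eta_k/\eta_l$ and $\sum_k\bar b_k\le C\log n$. The discrete Gronwall inequality now gives $|g_l-m|\le Cn^{\epsilon/2}\gamma_l\log n$. So w.o.p. the process is never stopped. As $\epsilon$ is arbitrary, (i) follows.

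**Part (ii).** Take $E=uu^\top$, start at time $j$, and stop when $I_k>2I_j$. Sum (S.3) up to time $k$. By (i), (S.1) and (S.4), the three terms contribute
$$\prec I_j\Big(\sum\gamma_l^2+\big(\sum\gamma_l^2\big)^{1/2}+\psi_k\sum\gamma_l\Big)\prec(\gamma_k/\rho)^{1/2}I_j .$$
This is $o(I_j)$, so w.o.p. no stopping occurs. For two vectors, normalize both imaginary parts to one and polarize.

**Part (iii).** For deterministic vectors this is (ii) with $j=0$. At step $\mu$ we have $G_\mu x_\mu=\tilde Gx_\mu/(1+Q)$. Hence
$$x_\mu^\top G_\mu x_\mu=\frac m{1+m}+O_\prec(\psi_\mu),\qquad|u^\top G_\mu x_\mu|\prec(\gamma_\mu\operatorname{Im}u^\top G_{\mu-1}u)^{1/2}$$
for every $u$ depending only on earlier columns. Apply (ii) with $j=\mu$, first to the diagonal entry and then to the other pairs. ∎

### S.3 Proofs of Lemmas 2.3 and 2.4

*Lemma 2.3.* Put $\phi_0=\arg(1+m)$ and $L_k=\sum_\lambda\arg(z_k-\lambda)$, where $\lambda$ runs over the spectrum of $H_k$. Moving $z_{k-1}$ to $z_k$ changes this sum by $-\operatorname{Im}\frac{\tilde g}{1+m}+O(\psi_k^2)$. Adding $x_kx_k^\top$ changes it by
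$$\arg(1+Q)=\phi_0+\operatorname{Im}\frac{Q-m}{1+m}+O_\prec(\psi_k^2).$$
The terms $\operatorname{Im}\frac{e}{1+m}$ are martingale differences, and $\sum_k\psi_k^2\le C\log n$. Therefore
$$L_n=L_0+n\phi_0-n\operatorname{Im}\frac m{1+m}+O_\prec(1).$$

Let $h(\phi)=\phi-\sin\phi\cos\phi$, which is comparable to $\phi^3$ on $[0,\pi]$. Then
$$\sum_\lambda h(\arg(z_k-\lambda))=L_k+n\eta_k\operatorname{Re}g_k .$$
Use this for $k=0$ and $k=n$, together with $\rho-\eta_n=\operatorname{Im}\frac m{1+m}$ and Proposition 2.1(i). We obtain
$$\sum_{\lambda\in\operatorname{spec}H}h(\arg(z_n-\lambda))=\sum_jh(\phi_j)+nh(\phi_0)+O_\prec(1).$$
Each summand on the left differs from $\pi\mathbf 1(\lambda>0)$, and from $\pi\mathbf 1(\lambda\ge0)$, by at most $C\eta_n^2/|\lambda-z_n|^2$. W.o.p. these errors sum to $Cn\eta_n\operatorname{Im}g_n\le Cn^\delta$. Since $\rho\le\eta_n+C\sin\phi_0$ and $n\eta_n^3\le C$, the first claim follows.

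The same computation, with $h(\pi-\phi)=\pi-h(\phi)$, gives
$$\pi\nu_-(H)=\sum_jh(\pi-\phi_j)-nh(\phi_0)+O(n^\delta).$$
Let $p\le(1-\tau)n$. Then $|m|<|1+m|$, so $\phi_0<\pi/2$. Also $\sum_j\sin^2\phi_j=n\rho\operatorname{Im}m\ge n\sin^2\phi_0$. The function $\tilde h(x)=h(\arcsin\sqrt x)$ has derivative $\sqrt{x/(1-x)}$. Thus it is convex, and $\tilde h(x)/x^{3/2}$ is increasing. By Jensen's inequality,
$$\sum_jh(\pi-\phi_j)\ge p\,\tilde h\big(\tfrac np\sin^2\phi_0\big)\ge(1-\tau)^{-1/2}\,nh(\phi_0).$$
This proves the second claim. ∎

*Lemma 2.4.* Let $w=n^{-3\delta}\eta$ and $\varphi(\lambda)=\eta^2/(\lambda^2+\eta^2)$. By Proposition 2.1(i), $\operatorname{tr}\varphi(H)\le Cn^\delta$ w.o.p. Define
$$\Phi=\operatorname{tr}\big(\varphi(H)\arctan(H/w)\big),\qquad V=\varphi(H)X .$$
Regard $V$ as a vector field on $\mathbb R^{p\times n}$. Condition on the bounded component of $X$, and integrate by parts in the Gaussian component. The standard $L^2$ bound for the Gaussian divergence (Nualart, 2006, Section 1.3) gives
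$$|\mathrm E\,\partial_V\Phi|^2\le\mathrm E\Phi^2\Big(\frac ns\,\mathrm E\|V\|_{\rm HS}^2+\mathrm E\|\nabla V\|_{\rm HS}^2\Big).$$
We have $|\Phi|\le2\operatorname{tr}\varphi(H)$ and $\|V\|_{\rm HS}^2\le\|X\|^2\operatorname{tr}\varphi(H)$. The divided differences of $\varphi$ are bounded by $(\varphi(\lambda)\varphi(\lambda'))^{1/2}/\eta$, so
$$\|\nabla V\|_{\rm HS}^2\le2n\operatorname{tr}\varphi(H)+C\|X\|^4(\operatorname{tr}\varphi(H))^2/\eta^2 .$$
Since $n\eta^2\le Cn^\delta$, it follows that $|\mathrm E\,\partial_V\Phi|\le Cn^{2\delta}/\eta$.

On the other hand, summing over the eigenpairs $(\lambda,u)$ of $H$,
$$\partial_V\Phi=2\sum\Big(\varphi(\lambda)\frac{w}{\lambda^2+w^2}+\varphi'(\lambda)\arctan\frac\lambda w\Big)\varphi(\lambda)\|X^\top u\|^2 .$$
Because $|\varphi'|\le\varphi/\eta$, the terms containing $\varphi'$ have expectation $O(n^\delta/\eta)$. The other terms are nonnegative.

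If $|\lambda|\le w$, Lemma 2.2 gives $2\|X^\top u\|^2=\lambda+u^\top(XX^\top+A)u\ge c$ w.o.p. Such an eigenvalue therefore contributes at least $c/w$. The probability that one exists is at most $Cn^{2\delta}w/\eta=Cn^{-\delta}$. ∎

### S.4 Proof of Proposition 3.1(a)

Let $a,b$ range over the row indices $i$ and the column indices $\mu$. Put $y_i=e_i$, the coordinate vector, and $y_\mu=x_\mu$. Define the weights
$$d_i^2=1+\sum_\alpha\big((M_\alpha^*M_\alpha)^{1/2}\big)_{ii},\qquad d_\mu=1 .$$
By (2.2),
$$\sum_id_i^4\le Cn,\qquad\max_id_i\le Cn^{1/4},\qquad|(M_\alpha)_{ij}|\le d_id_j.\tag{S.5}$$
The matrix
$$\mathcal H_\alpha=\begin{pmatrix}-A_\alpha&X\\X^\top&-I\end{pmatrix}$$
is invertible exactly when $H_\alpha=XX^\top-A_\alpha$ is. The entries of its inverse are $y_a^\top H_\alpha^{-1}y_b$, minus $1$ when $a=b$ is a column index.

For $|\lambda|\ge n^{-3\delta}\eta$,
$$\Big|\frac1\lambda-\frac1{\lambda-i\eta}\Big|\le2n^{3\delta}\operatorname{Im}\frac1{\lambda-i\eta}.$$
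Hence Proposition 2.1(iii) and Lemma 2.4 show that, under $\xi^\circ$ and with probability $1-Cn^{-\delta}$, all the quantities
$$\hat G^\alpha_{ab}=\frac{(\mathcal H_\alpha^{-1})_{ab}}{n^{4\delta}d_ad_b}$$
are at most $Cn^{-\delta}$ in absolute value.

Fix an integer $q\ge3$ with $2q\delta\ge3$. Put $U=\sum_{\alpha,a,b}(\hat G_{ab}^\alpha)^{2q}$, with $U=\infty$ if some $\mathcal H_\alpha$ is singular. Let $\chi:[0,\infty]\to[0,1]$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty]$. For a set $\mathcal S$ of values of the vector $\boldsymbol\nu=(\nu_\pm(H_\alpha))_\alpha$, define
$$\Psi(X)=\mathbf 1(\boldsymbol\nu\in\mathcal S)\,\chi(U).$$
This function is smooth. Indeed, $\boldsymbol\nu$ is locally constant away from singular matrices, and $U$ tends to infinity near them. Under $\xi^\circ$ we have $\mathrm E\Psi\ge\mathrm P(\boldsymbol\nu\in\mathcal S)-Cn^{-\delta}$.

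Write $\partial_{i\mu}=\partial/\partial X_{i\mu}$. Where $U\le1$, the formula for derivatives of an inverse gives $|\partial_{i\mu}^k\hat G^\alpha_{ab}|\le C(n^{4\delta}d_i)^k$. Hölder's inequality gives $\sum|\hat G^\alpha_{ab}|^{2q-j}\le Cn^{j\delta}$ for $j\le5$. Consequently, at every $X$,
$$|\partial_{i\mu}^k\Psi|\le C(n^{5\delta}d_i)^k,\qquad k\le5 .$$

Replace the entries one at a time and expand to fourth order. The polynomial terms have equal expectations under the two laws. The remainder is bounded by the smaller of the fourth- and fifth-derivative bounds, so one replacement costs at most $C(n^{5\delta-1/2}d_i)^{4+\varepsilon}$. By (S.5), the total cost is at most $Cn^{25\delta-\varepsilon/4}$.

Take $\delta\le\varepsilon/104$. Then
$$\mathrm P_\xi(\boldsymbol\nu\in\mathcal S)\ge\mathrm E_\xi\Psi\ge\mathrm P_{\xi^\circ}(\boldsymbol\nu\in\mathcal S)-Cn^{-\delta}.\tag{S.6}$$
Applying this also to the complement of $\mathcal S$ proves (a). ∎

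### S.5 Proof of Proposition 3.1(c) and (d)

Write $U\lesssim V$ if $|U|\le Cn^{C_0\delta}V$ w.o.p., with $C_0$ absolute. The derivatives estimated below are bounded by powers of $n(1+\|X\|)$, so exceptional events do not affect expectations.

When $D$ is present, replace $A_\alpha$ by $D^{-1}A_\alpha D^{-1}$, keep $\omega_\alpha$, and condition on $D$. By Lemma 2.1 the pairs are tuned w.o.p. Define $M_\alpha$ and $d_i$ from these pairs, and put $\theta_i=\sum_\alpha\operatorname{Im}(M_\alpha)_{ii}$. Then $\theta_i\le d_i^2$ and $\sum_i\theta_i\le Cn\rho$.

**The observable.** Suppressing $\alpha$, let
$$\ell=n^{-4\delta}\eta,\qquad G=(H-i\ell)^{-1},\qquad K=\ell G^2 .$$
Put
$$N=\sum_\alpha\ell\operatorname{Im}\operatorname{tr}G,\qquad\Psi=\mathbf 1(\boldsymbol\nu\in\mathcal S)\chi(N).$$
Again $\Psi$ is smooth, because $N\ge1$ if some $H_\alpha$ is singular. For $|\lambda|\ge n^{-3\delta}\eta$ we have $\ell^2/(\lambda^2+\ell^2)\le2n^{-2\delta}\varphi(\lambda)$. So by Lemma 2.4, under $\xi^\circ$ with $D=I$, we have $N\le Cn^{-\delta}$ with probability $1-Cn^{-\delta}$. As in (S.6), it suffices to compare $\mathrm E\Psi$ in the two models.

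For real $\lambda$, both $|(\lambda-i\ell)^{-1}-(\lambda-z_n)^{-1}|$ and $\ell|\lambda-i\ell|^{-2}$ are at most $Cn^{4\delta}\operatorname{Im}(\lambda-z_n)^{-1}$. Proposition 2.1(iii) therefore gives
$$|y^\top Gy'-\mathsf M(y,y')|+|y^\top Ky'|\lesssim\langle y\rangle\langle y'\rangle.\tag{S.7}$$

Let $\mathcal G$ be the inverse of $\mathcal H$ with $A$ replaced by $A+i\ell$, and let $\mathcal K_{ab}=y_a^\top Ky_b$. Let $\mathcal E$ be the symmetric matrix with ones in positions $(i,\mu)$ and $(\mu,i)$ and zeros elsewhere. Then
$$\partial_{i\mu}^kN=(-1)^kk!\sum_\alpha\operatorname{Im}\operatorname{tr}\mathcal K\mathcal E(\mathcal G\mathcal E)^{k-1}.\tag{S.8}$$
More generally, each term of a mixed derivative of $\Psi$ is a bounded factor times a product of entries of $\mathcal G$, $\mathcal K$ and their conjugates. Each differentiation $\partial_{i\mu}$ contributes one index $i$ and one index $\mu$. By (S.7),
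$$\begin{gathered}|\mathcal G_{ab}|+|\mathcal K_{ab}|\lesssim d_ad_b,\qquad|\mathcal G_{i\mu}|+|\mathcal K_{i\mu}|\lesssim\rho^{1/2}d_i,\qquad|\mathcal K_{ii}|\lesssim\theta_i,\\|\mathcal G_{\mu\mu}-\omega|+|\mathcal K_{\mu\mu}|\lesssim\rho,\qquad\sum_{i,j}\big(|\mathcal G_{ij}|^2+|\mathcal K_{ij}|^2\big)\lesssim n^2\rho^2.\end{gathered}\tag{S.9}$$
By a Neumann series and (S.5), the first bound persists when one entry of $X$ is changed by at most $2n^{\delta-1/2}$. In particular,
$$|\partial_{i_1\mu}\cdots\partial_{i_k\mu}\Psi|\lesssim d_{i_1}\cdots d_{i_k}$$
at all intermediate points of the Taylor expansions below.

**Interpolation.** In a chosen set of columns, give each entry a mixture of two sub-Gaussian noise laws, with weights $1-s$ and $s$. Let $\Delta_3$ and $\Delta_4$ be the third and fourth moments of the second law minus those of the first.

Then $\frac{d}{ds}\mathrm E\Psi$ is the sum, over these entries, of the difference of expectations under the two laws. Expand each difference at zero. Evaluating the third and fourth derivatives at the actual centered entry, instead of at zero, changes their expectations only by fifth-order terms. Thus
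$$\frac{d}{ds}\mathrm E\Psi=\sum_{i,\mu}\Big(\frac{\Delta_3}{6n^{3/2}}\mathrm E\,\partial_{i\mu}^3\Psi+\frac{\Delta_4}{24n^2}\mathrm E\,\partial_{i\mu}^4\Psi\Big)+O(n^{C_0\delta-1/4}).\tag{S.10}$$
The error uses $n^{-3/2}\sum_id_i^5\le Cn^{-1/4}$.

The function $\Theta_\mu=n^{-3/2}\sum_i\partial_{i\mu}^3\Psi$ is odd in $x_\mu$. Interpolate in the same way between the law of the entries of $x_\mu$ and its reflection, now stopping at third order. This gives
$$|\mathrm E\Theta_\mu|\le C\sup\mathrm E|\Xi_\mu|+O(n^{C_0\delta-3/2}),\qquad\Xi_\mu=n^{-3}\sum_{i,j}\partial_{i\mu}^3\partial_{j\mu}^3\Psi,\tag{S.11}$$
where the supremum is over this second interpolation.

In each term of $\Xi_\mu$, the indices $i$ and $j$ occur three times each. If the number of $(i,j)$ entries is even, the term contains both an $(i,\mu)$ entry and a $(j,\mu)$ entry. Such terms sum to $\lesssim\rho n^{-3}(\sum_id_i^3)^2$. Otherwise there is an $(i,j)$ entry, and Cauchy–Schwarz with (S.9) bounds the sum by $\lesssim n^{-3}\cdot n\rho\cdot\sum_id_i^4$. Hence
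$$|\Xi_\mu|\lesssim\rho/n.\tag{S.12}$$

**The fourth-order term.** Put
$$\mathsf a_i=\sum_\alpha\operatorname{Im}(\omega K_{ii}),\qquad\mathsf b_i=\sum_\alpha\operatorname{Im}(\omega^2K_{ii}G_{ii}),\qquad W_i=\mathbf 1(\boldsymbol\nu\in\mathcal S)\big(\chi''(N)\mathsf a_i^2+2\chi'(N)\mathsf b_i\big).$$
By (S.8) and (S.9), for $k=1,2,3,4$ the derivative $\partial_{i\mu}^kN$ equals $0$, $2\mathsf a_i$, $0$ and $24\mathsf b_i$ respectively, with error $\lesssim\rho^{1/2}d_i^k$. Therefore
$$\Big|\frac1{24n^2}\sum_{i,\mu}\partial_{i\mu}^4\Psi-\frac1{2n}\sum_iW_i\Big|\lesssim\rho^{1/2}.\tag{S.13}$$
When $D=I$,
$$\frac1n\sum_i|W_i|\lesssim\frac1n\sum_i\theta_id_i^2\le C\Big(\frac1n\sum_i\theta_i^2\Big)^{1/2}\le C\Gamma^{1/2}.$$
Since $n^{-1/4}\le C\rho^{1/2}$, equations (S.10)–(S.13) prove (d).

**Rescaling the rows.** For (c), interpolate from $\xi^\circ$ to $\xi$ and at the same time take $D=D(s\kappa,n)$. Then $\Delta_4=-\kappa$. By the heat equation, (S.10) acquires the additional term $\frac\kappa{2n}\sum_i\mathrm E\,\partial_{\zeta_i}^2\Psi$. We show that it cancels the fourth-order term.

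Write $A$ for the current rescaled matrix, and put $e=e_i$ and $w=(A+\omega)e$. Then
$$\partial_{\zeta_i}H=B:=\tfrac12(ew^\top+we^\top)-\omega ee^\top,\qquad\partial_{\zeta_i}^2H=-\tfrac12B-\tfrac12A_{ii}ee^\top .$$
The real and imaginary parts of $w$ satisfy $\langle\cdot\rangle^2\le\rho$. Also $\mathsf M(e,w)=-1$ and $\mathsf M(w,w)=-A_{ii}-\omega$. Writing $G_{ew}=e^\top Gw$ and so on, (S.7) gives
$$|G_{ew}|+|G_{ww}+A_{ii}|\lesssim1,\qquad|K_{ew}|\lesssim\rho^{1/2}d_i,\qquad|K_{ww}|\lesssim\rho .$$
Now $\partial_{\zeta_i}N=-\sum_\alpha\operatorname{Im}\operatorname{tr}KB$ equals $\mathsf a_i$, with error $\lesssim\rho^{1/2}d_i$. Next,
$$\begin{aligned}\partial_{\zeta_i}^2N=\sum_\alpha\operatorname{Im}\Big[&2\omega^2K_{ee}G_{ee}-2\omega(K_{ee}G_{ew}+K_{ew}G_{ee})+K_{ew}G_{ew}\\&+\tfrac12K_{ww}G_{ee}+\tfrac12K_{ee}(G_{ww}+A_{ii})+\tfrac12\operatorname{tr}KB\Big]\end{aligned}$$
equals $2\mathsf b_i$, with error $\lesssim\theta_i+\rho^{1/2}d_i^3$. Thus
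$$\frac1n\sum_i|\partial_{\zeta_i}^2\Psi-W_i|\lesssim\rho^{1/2}.$$
These derivatives are polynomially bounded whatever the size of $A$. Indeed, for invertible diagonal $R$,
$$\operatorname{tr}(XX^\top-R^{-1}AR^{-1}-i\ell)^{-1}=\operatorname{tr}R^2\big(R(XX^\top-i\ell)R-A\big)^{-1}.$$
Together with (S.10)–(S.13), we get $|\frac d{ds}\mathrm E\Psi|\le Cn^{C_0\delta}\rho^{1/2}$. This proves (c). ∎

### S.6 Proof of Proposition 3.1(b)

We will choose a small absolute constant $c_0$, and then $\delta\ll c_0$. If $\rho\le n^{-c_0}$, part (c) with $\kappa=0$ applies. So assume $\rho>n^{-c_0}$, and let $\lesssim$ now hide factors $n^{C_0(\delta+c_0)}$. Then
$$\|M\|\lesssim1,\qquad d_i\lesssim1,\qquad n\eta\lesssim1,\qquad\gamma_{n-j}\lesssim1/j .$$

Let $J=\lfloor n^{3/4}\rfloor$ and $J'=\lfloor n^{1/16}\rfloor$. By (S.9)–(S.12), changing the law of $J$ columns changes $\mathrm E\Psi$ by $\lesssim n^{-1/4}$. We may therefore make the last $J$ columns Gaussian in both models, and interpolate only the others. For these columns $\Delta_4=0$, so it suffices to prove
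$$\mathrm E|\Xi_\mu|\lesssim n^{-1-1/32},\qquad\mu\le n-J .$$

Fix $j$ in (S.11). The factors containing $i$ have one of two forms, and all other factors are $\lesssim1$. It is thus enough to bound the expected absolute values of
$$\frac1n\sum_i(L_1y_1)_i(L_2y_2)_i(L_3y_3)_i\qquad\text{and}\qquad\frac1n\sum_i(L_1)_{ii}(L_2y_2)_i\tag{S.14}$$
by $\lesssim n^{-1/32}$. Here each $L_t$ is $G$, $K$ or a conjugate, and each $y_t$ is $e_j$ or $x_\mu$.

**Decomposition.** Split $G$ into the *far part* $G_{n-J'}$ and the *near part* $G-G_{n-J'}$. Regard $K$ as entirely near. By Proposition 2.1(iii),
$$\frac1n\sum_i|(G_{n-J'}y_t)_i|+\max_i|(G_{n-J'}-M)_{ii}|\lesssim J'^{-1/2}.\tag{S.15}$$

For the near parts, use (S.2) and $G-G_n=(i\ell-z_n)GG_n$. If $g\sim N(0,I/n)$ is an auxiliary vector, then $RR'=n\,\mathrm E_g(Rg)(R'g)^\top$ for symmetric $R,R'$. So each near part is the $g$-expectation of a sum of at most $2J'+1$ terms $b\,vv'^\top$ with $|b|\lesssim1$. Each of $v,v'$ is a resolvent of some $H_k$, $k\ge n-J'$, applied to a Gaussian vector independent of $H_k$. Use independent copies of $g$ for different factors in (S.14).

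Let $u$ depend only on the first $n-J$ columns. Each of the resolvents $R$ above satisfies
$$\|Ru\|^2\lesssim n\operatorname{Im}u^\top G_ku\lesssim n\operatorname{Im}u^\top G_{n-J}u,$$
by Proposition 2.1(ii). Hence $|u^\top v|^2\lesssim\operatorname{Im}u^\top G_{n-J}u$. Let $(u_a)$ be an orthonormal eigenbasis of $H_{n-J}$. We obtain
$$\|v\|_\infty+|y_t^\top v|\lesssim1,\qquad\Big|\frac1n\sum_iM_{ii}v(i)\Big|\lesssim n^{-1/2},\qquad\max_a|u_a^\top v|^2\lesssim n/J.\tag{S.16}$$

**Sign symmetry.** Let $Z=n^{-1}\sum_iv_1(i)v_2(i)v_3(i)$, for three such vectors or their conjugates. Condition on the first $n-J$ columns. Multiply all the Gaussian vectors by $O=\sum_a\sigma_au_au_a^\top$, where the $\sigma_a$ are independent random signs. This preserves their joint law. Since $O$ commutes with $H_{n-J}$, it maps each $v_t$ to $Ov_t$.

The resulting $Z$ is an odd function of the signs, so it has mean zero. Flipping $\sigma_a$ changes $v_t$ by $-2(u_a^\top v_t)u_a$. Put $\Lambda=\max_{a,t}|u_a^\top v_t|^2$. Apply the Efron–Stein inequality, and expand the change of $Z$ into terms with one, two and three altered factors. This gives
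$$\mathrm E|Z|^2\le\frac C{n^2}\,\mathrm E\Big[\Lambda\max_t\|v_t\|^2\max_t\|v_t\|_\infty^2+\Lambda^2\max_t\|v_t\|^2\Big]\lesssim\frac1J+\frac n{J^2}\lesssim n^{-1/2}.$$
Here we used Bessel's inequality for the terms with one altered factor, and $\sum_iu_a(i)^2=1$ for the others.

We can now bound (S.14). A term with a far factor $(L_ty_t)_i$ is $\lesssim J'^{-1/2}$, by (S.15). A term with a far diagonal factor and a near second factor is $\lesssim J'^{-1/2}+J'n^{-1/2}$, by (S.15) and (S.16). A term with only near factors has expected absolute value $\lesssim J'^3n^{-1/4}$. All three bounds are $\lesssim n^{-1/32}$.

Choose $c_0$ so small that the hidden factor is at most $n^{1/64}$ whenever $\delta\le c_0$. Then choose $\delta$ small enough for the case $\rho\le n^{-c_0}$. This proves (b). ∎

### S.7 Proof of Lemma 3.1

Take $\delta\le\beta/2$ and $k\le n^{\beta/2}$. Let $\lambda$ be the $k$th eigenvalue of $LXX^\top L^\top$ in the stated order, and let $w$ be a corresponding unit eigenvector. By Lemma 2.2 and the min–max principle, $c_1s_k\le\lambda\le Cs_k$ w.o.p.

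Cover this interval by a deterministic geometric grid of ratio $1+n^{-2}$. Take a neighbouring grid point $t\ge\lambda$ in case $(+)$, and $t\le\lambda$ in case $(-)$. Put $A=t(L^\top L)^{-1}$, which has eigenvalues $a_j=t/s_j$. It is admissible, because in case $(+)$ we have $a_j\ge c_1$ for $j\ge k$.

The grid has polynomially many points, so the estimates of Section 2 hold at all of them simultaneously w.o.p. Since $LHL^\top=LXX^\top L^\top-tI$, we have $\nu_\pm(H)<k$. Hence (3.1) holds.

Let $v=L^\top w$. Then $Hv=(1-t/\lambda)XX^\top v$, so $\|Hv\|\le\eta\|v\|$. Also $v^\top(XX^\top+A)v=\lambda+t$, so Lemma 2.2 gives $\|v\|^2\le Ct$. With $f=L^{-1}e_i$,
$$w(i)^2=|f^\top G_n(H-i\eta)v|^2\le Ct\,\eta\operatorname{Im}f^\top G_nf\le Ct\,\rho\operatorname{Im}f^\top Mf=C\sum_ja_j\sin^2\phi_j\,f_j(i)^2 .$$
Finally, $a_j\sin\phi_j\le|\omega|+\rho\le C$. So (3.1) yields $w(i)^2\le Cn^{-\beta/6}$, which proves the lemma. ∎

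## References

Baik, J., Ben Arous, G. and Péché, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. *Ann. Probab.* 33, 1643–1697.

Bao, Z., Pan, G. and Zhou, W. (2015). Universality for the largest eigenvalue of sample covariance matrices with general population. *Ann. Statist.* 43, 382–421.

Batson, J., Spielman, D. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41, 1704–1721.

Bloemendal, A. and Virág, B. (2013). Limits of spiked random matrices I. *Probab. Theory Related Fields* 156, 795–825.

Chen, G. and Lyu, X. (2026). Tracy–Widom law for sample covariance matrices under quadratic form concentration. arXiv:2610.41416.

Ding, X. and Yang, F. (2018). A necessary and sufficient condition for edge universality at the largest singular values of covariance matrices. *Ann. Appl. Probab.* 28, 1679–1738.

Fan, Z., Ma, R., Paquette, E. and Wang, Z. (2026). Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960.

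Han, X., Pan, G. and Zhang, B. (2016). The Tracy–Widom law for the largest eigenvalue of F type matrices. *Ann. Statist.* 44, 1564–1592.

Huang, J. and Landon, B. (2019). Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general β and potentials. *Probab. Theory Related Fields* 175, 209–253.

Jiang, D. and Bai, Z. (2021). Generalized four moment theorem and an application to CLT for spiked eigenvalues of high-dimensional covariance matrices. *Bernoulli* 27, 274–294.

Jiang, D., Hou, Z. and Bai, Z. (2019). Generalized four moment theorem with an application to the CLT for the spiked eigenvalues of high-dimensional general Fisher-matrices. arXiv:1904.09236.

Jiang, D., Hou, Z., Bai, Z. and Li, R. (2022). Invariance principle and CLT for the spiked eigenvalues of large-dimensional Fisher matrices and applications. arXiv:2203.14248.

Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. *Probab. Theory Related Fields* 169, 257–352.

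Lee, J. O. and Schnelli, K. (2016). Tracy–Widom distribution for the largest eigenvalue of real sample covariance matrices with general population. *Ann. Appl. Probab.* 26, 3786–3839.

Ma, R. and Misiakiewicz, T. (2026). The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.

Nualart, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer.

Rudelson, M. and Vershynin, R. (2009). Smallest singular value of a random rectangular matrix. *Comm. Pure Appl. Math.* 62, 1707–1739.

Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* 18, no. 82.

Silverstein, J. W. and Bai, Z. (1995). On the empirical distribution of eigenvalues of a class of large dimensional random matrices. *J. Multivariate Anal.* 54, 175–192.

Tao, T. and Vu, V. (2011a). Random matrices: universality of local eigenvalue statistics. *Acta Math.* 206, 127–204.

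Tao, T. and Vu, V. (2011b). Random matrices: localization of the eigenvalues and the necessity of four moments. *Acta Math. Vietnam.* 36, 431–449.

Tao, T. and Vu, V. (2012). Random covariance matrices: universality of local statistics of eigenvalues. *Ann. Probab.* 40, 1285–1315.

von Soosten, P. and Warzel, S. (2019). Random characteristics for Wigner matrices. *Electron. Commun. Probab.* 24, no. 75.

Wang, Q. and Yao, J. (2017). Extreme eigenvalues of large-dimensional spiked Fisher matrices with application. *Ann. Statist.* 45, 415–460.

Xie, J., Zeng, Y. and Zhu, L. (2021). Limiting laws for extreme eigenvalues of large-dimensional spiked Fisher matrices with a divergent number of spikes. *J. Multivariate Anal.* 184; arXiv:2009.10285.
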